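\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\rmlabel{\upshape(\textit{\roman*})}
\def\alabel{\upshape(\textit{\alph*})}
\let\phi=\varphi
\let\sm=\smallsetminus
\let\vn=\varnothing
\newcommand{\NN}{\mathbb N}
\newcommand{\cK}{\mathcal K}
\newcommand{\ccG}{\mathscr G}
\newcommand{\ccH}{\mathscr H}
\newcommand{\ccP}{\mathscr P}
\newcommand{\Fs}{F_\star}
\newcommand{\clra}{\overset{*}{\longrightarrow}}
\DeclareMathOperator{\og}{og}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the clean canonical Ramsey theorem]{A short proof of
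the canonical Ramsey theorem with clean intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Az\'ocar Carvajal, Basu, Reiher, R\"odl, Santos, and Schacht
[arXiv:2606.16955] proved that each ordered graph~$F$ has a canonical Ramsey
system of induced copies, no two of which share more than a vertex or an edge.
Their host graph also respects the clique number, the short odd cycles, and
the distances of~$F$.

We give a short proof of the strongest form of this result, quoting only the
canonical theorem of Erd\H os and Rado. The main point is that a partite
construction which amalgamates over at most two vertex classes at a time can
be made to preserve the canonical Ramsey property.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Structural Ramsey theory}
All graphs below are finite and simple. Call~$H$ a \emph{Ramsey graph} for~$F$
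and~$r$ colours if the edges of~$H$ cannot be $r$-coloured without creating a
monochromatic induced copy of~$F$. Such graphs always exist, by theorems of
Deuber~\cite{Deu}, of Erd\H os, Hajnal, and P\'osa~\cite{EHP}, and of
R\"odl~\cite{R73}, and locally they need not be much denser than~$F$.
Folkman~\cite{Fo} showed for cliques and two colours, and Ne\v set\v ril and
R\"odl~\cite{NR76} in general, that the clique numbers~$\omega(H)$
and~$\omega(F)$ can be equal. There are analogous results for short odd
cycles~\cite{NR79}, for distances within the copies of~$F$~\cite{DR}, and for
the girth~\cite{RR}.

The standard tool for such problems is the \emph{partite construction} of
Ne\v set\v ril and R\"odl~\cite{NR81}, which also controls how the relevant
copies of~$F$ overlap. Two graphs \emph{intersect cleanly} if they have at
most one common vertex, or exactly two common vertices that are adjacent in
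both graphs. A family has \emph{clean intersections} if this is true for all
pairs of distinct members.

\subsection{Canonical colourings}
If the number of colours is unrestricted, the natural object of study is the
\emph{pattern} of an edge colouring, that is, the equivalence relation of
having the same colour. Let~$F$ be an \emph{ordered graph}, a graph with a
linear order on its vertices. A colouring of~$E(F)$ is \emph{canonical} if its
pattern is one of the following four, in which two edges~$e$ and~$f$ are
equivalent
\begin{enumerate}[label=\rmlabel]
\item always,
\item if and only if $\min e=\min f$,
\item if and only if $\max e=\max f$,
\item if and only if $e=f$.
\end{enumerate}
An \emph{$F$-system} $(H,\ccH)$ consists of an ordered graph~$H$ and a
set~$\ccH$ of subgraphs of~$H$ that are order-isomorphic to~$F$. For the
moment these need not be induced. We write $\ccH\clra(F)$ if every colouring
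$E(H)\to\NN$ is canonical on some member of~$\ccH$.

Erd\H os and Rado~\cite{ER} proved that the copies of~$F$ in a large complete
graph have this property. Ne\v set\v ril and R\"odl~\cite{NR78} achieved it
with induced copies and $\omega(H)=\omega(F)$, and Kam\v cev and
Schacht~\cite{KS} obtained clean intersections for cliques~$F$. Such results
are not formal consequences of the Ramsey property for many colours
(see~\cite[\S7.2]{ABRRSS} and~\cite{BMRRSS}). The following common
strengthening is due to Az\'ocar Carvajal, Basu, Reiher, R\"odl, Santos, and
Schacht. Here the \emph{odd girth}~$\og(F)$ is the least length of an odd
cycle in~$F$, or~$\infty$ if there is none.

\begin{thm}[{\cite[Theorem~1.1]{ABRRSS}}]\label{thm:simple}
Each ordered graph~$F$ admits an $F$-system $(H,\ccH)$ of induced copies with
clean intersections such that $\ccH\clra(F)$ and $\omega(H)=\omega(F)$. In
addition, $\og(H)=\og(F)$ unless~$F$ is bipartite, and for connected~$F$ we
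have $\dist_H(u,v)=\dist_{\Fs}(u,v)$ whenever $\Fs\in\ccH$ and
$u,v\in V(\Fs)$.
\end{thm}

The proof in~\cite{ABRRSS}, the only earlier one we know of, colours the copies
of~$F$ by their patterns. It therefore needs a Ramsey theorem for colourings
of copies of~$F$ that maintains all the structural properties. This is derived
by nested partite constructions from the Hales--Jewett theorem~\cite{HJ} and
the Ramsey theorem for ordered graphs~\cite{AH,NR77}. It also needs gadgets,
treating the six ordered graphs with two edges in turn, which force a pattern
shared by many copies to be canonical.

We give a proof that uses none of these ingredients. We only amalgamate over
the empty set, a vertex, or an edge of a base graph, and for such
amalgamations the structural properties follow from one observation on paths.
The price is that a colouring with unboundedly many colours does not project
to the base graph, as it would in the classical argument. We show that its
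patterns nevertheless do (Proposition~\ref{prop:lift}). Besides the partite
lemma for bipartite graphs, this takes just two applications of the pigeonhole
principle.

Much of the framework is borrowed. Pictures and their amalgamation, and the
fact that amalgamating over edges controls cliques and intersections, go back
to~\cite{NR81}. Using the output of one partite construction as the base of
the next, so as to handle slightly longer paths and cycles each time, is an
established technique; see~\cite[\S6]{ABRRSS} and~\cite{RR}.
Lemma~\ref{lem:partite} could also be deduced from~\cite{NR78}. Our direct
proof of it represents a graph by several linear orders, in the manner of
Dushnik and Miller~\cite{DM} and of Ne\v set\v ril and R\"odl~\cite{NRdim}. To
the best of our knowledge, the lifting of patterns in~\S\ref{sec:lift} is new.

\section{Overview of the proof}\label{sec:overview}

As in~\cite{ABRRSS}, we prove a stronger statement, which is also informative
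for bipartite and for disconnected graphs. The next two notions are taken from
that article.

\begin{dfn}
Let $n\ge 0$. A subgraph~$F'$ of a graph~$G$ is \emph{$n$-induced} if
$\dist_{F'}(u,v)<\ell$ holds whenever two distinct vertices $u,v\in V(F')$ are
joined in~$G$ by a path $P\not\subseteq F'$ of length $\ell\le n$.
\end{dfn}

The condition becomes stronger as~$n$ grows. It is void for $n=0$, and for
$n=1$ it says that~$F'$ is induced.

\begin{dfn}
For $n\ge1$ an $F$-system $(H,\ccH)$ is \emph{$n$-conform} if
\begin{enumerate}[label=\rmlabel]
\item $\ccH$ has clean intersections,
\item $\omega(H)=\omega(F)$,
\item $\og(H)\ge\min\{\og(F),2n+1\}$,
\item and all members of~$\ccH$ are $n$-induced in~$H$.
\end{enumerate}
\end{dfn}

\begin{thm}[{\cite[Theorem~2.4]{ABRRSS}}]\label{thm:main}
Let~$F$ be an ordered graph and $n\ge1$. Then some $n$-conform $F$-system
$(H,\ccH)$ satisfies $\ccH\clra(F)$.
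\end{thm}

Theorem~\ref{thm:simple} follows by taking $n\ge|V(F)|$. Indeed, $H$ contains
a copy of~$F$, all cycles of~$F$ are shorter than $2n+1$, and all finite
distances in~$F$ are smaller than~$n$.

The only result we quote is the finite form of the canonical Ramsey
theorem~\cite{ER} (see also~\cite{Sh}). We write $[N]=\{1,\dots,N\}$.

\begin{thm}[Erd\H os \& Rado]\label{thm:ER}
For all integers $m\ge k\ge1$ there is an integer~$N$ with the following
property. For every colouring of the $k$-element subsets of~$[N]$, with any
number of colours, there are an $m$-element set $M\subseteq[N]$ and a set
$I\subseteq[k]$ such that two subsets $\{s_1<\dots<s_k\}$ and
$\{t_1<\dots<t_k\}$ of~$M$ have the same colour if and only if $s_i=t_i$ for
all $i\in I$. \qed
\end{thm}

Starting from a complete graph, we shall improve a canonical Ramsey system
step by step by means of the following statement.

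\begin{prop}\label{prop:step}
Let~$F$ be an ordered graph with at least one edge. For every $F$-system
$(G,\ccG)$ with $\ccG\clra(F)$ there is an $F$-system $(H,\ccH)$ such that
\begin{enumerate}[label=\alabel]
\item\label{it:ramsey} $\ccH\clra(F)$;
\item\label{it:clique} $\omega(H)=\omega(F)$;
\item\label{it:odd} $\og(H)\ge\min\{\og(F),\og(G)+2\}$;
\item\label{it:ind} if the members of~$\ccG$ are $n$-induced for some
$n\ge0$, then those of~$\ccH$ are $(n+1)$-induced;
\item\label{it:clean} if the members of~$\ccG$ are induced, then~$\ccH$ has
clean intersections.
\end{enumerate}
\end{prop}

In \S\ref{sec:structure} we describe a class of systems all of which
satisfy~\ref{it:clique}--\ref{it:clean}, and in \S\ref{sec:patterns} we find
one among them that satisfies~\ref{it:ramsey}. First we deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If~$F$ has no edges, take $(F,\{F\})$. Otherwise let~$N$ be given by
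Theorem~\ref{thm:ER} for $k=2$ and $m=|V(F)|$. Let~$G_0$ be the complete graph
on~$[N]$ and let~$\ccG_0$ consist of all its subgraphs order-isomorphic
to~$F$. The four sets $I\subseteq[2]$ correspond to the four canonical
patterns, so $\ccG_0\clra(F)$.

Repeated applications of Proposition~\ref{prop:step} yield $F$-systems
$(G_j,\ccG_j)$ with $\ccG_j\clra(F)$ for $j=1,\dots,n+1$. By induction, the
members of~$\ccG_j$ are $j$-induced and $\og(G_j)\ge\min\{\og(F),2j+3\}$. In
particular, the members of~$\ccG_n$ are induced. Together with~\ref{it:clique}
and~\ref{it:clean} this shows that $(G_{n+1},\ccG_{n+1})$ is $n$-conform.
\end{proof}

\section{Amalgamations over small cliques}\label{sec:structure}

In this section and the next, $F$ and $(G,\ccG)$ are as in
Proposition~\ref{prop:step}. Edges are regarded as two-element sets, and we
put
\[
\cK=\{\vn\}\cup\bigl\{\{x\}\colon x\in V(G)\bigr\}\cup E(G)\,.
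\]

\subsection{Pictures}
A \emph{picture} is a graph~$\Pi$ equipped with a homomorphism
$\psi\colon\Pi\to G$, its \emph{projection}, and with a set~$\ccP$ of
\emph{distinguished} subgraphs, each of which is mapped by~$\psi$
isomorphically onto a member of~$\ccG$. A vertex or an edge of~$\Pi$ lies
\emph{over} its image, and a vertex~$v$ lies over $K\in\cK$ if $\psi(v)\in K$.
The vertices over~$K$ induce a subgraph~$\Pi^K$, which is bipartite if~$K$ is
an edge and edgeless otherwise.

We turn a picture into an $F$-system $(\Pi,\ccP)$ by ordering its vertices in
any way such that $\psi(u)<\psi(v)$ implies $u<v$. Then~$\psi$ preserves the
order on every distinguished subgraph. The ordering plays no further part in
the construction.

\emph{Picture zero} is the vertex-disjoint union of the members of~$\ccG$,
with these members distinguished and with the obvious projection. Further
pictures arise as follows.

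\begin{dfn}
Let~$\Pi$ be a picture and $K\in\cK$. Suppose we are given a graph~$W$ with a
homomorphism to~$G[K]$ and a non-empty finite list of embeddings of~$\Pi^K$ as
an induced subgraph of~$W$, all respecting the projections. Repetitions in the
list are allowed. For each entry of the list, extend the image of~$\Pi^K$ to a
copy of the picture~$\Pi$, using new vertices for all vertices not over~$K$.
These are the \emph{standard copies} of~$\Pi$. Their union~$\Sigma$, which
inherits their projections and their distinguished subgraphs, is a picture,
called an \emph{amalgam of~$\Pi$ over~$K$}.

A picture is \emph{constructible} if it is obtained from picture zero by
finitely many amalgamations over members of~$\cK$.
\end{dfn}

Every amalgam~$\Sigma$ over~$K$ has the following two properties.
\begin{enumerate}[label=\upshape(S\arabic*)]
\item\label{S1} A vertex not over~$K$ belongs to only one standard copy, and
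this copy contains all edges at that vertex.
\item\label{S2} The standard copies are induced subgraphs of~$\Sigma$.
\end{enumerate}
The first is clear. For the second, consider an edge with both ends in a
standard copy. If some end is not over~$K$, then~\ref{S1} applies. Otherwise
the edge belongs to~$W$, in which the images of~$\Pi^K$ are induced.

\subsection{Paths, cycles, and cliques}
Call a subgraph of a picture \emph{faithful} if~$\psi$ maps it isomorphically
onto an induced subgraph of~$G$. Complete subgraphs are always faithful. A
path is faithful unless it has two distinct non-consecutive vertices whose
projections are equal or adjacent.

\begin{lemma}\label{lem:faithful}
In every constructible picture the following statements hold.
\begin{enumerate}[label=\rmlabel]
\item\label{it:path} A faithful path with both ends in a distinguished
subgraph is contained in that subgraph.
\item\label{it:cycle} Every faithful cycle and every complete subgraph with at
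least three vertices is contained in a distinguished subgraph.
\item\label{it:meet} For any two distinct distinguished subgraphs there is a
member of~$\cK$ over which all their common vertices lie.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements are obvious for picture zero. Suppose they hold for~$\Pi$
and let~$\Sigma$ be an amalgam of~$\Pi$ over~$K$. We claim that
\begin{equation}\tag{$\ast$}\label{eq:convex}
\text{a faithful path $P$ with both ends in a standard copy $\Pi_\circ$ lies
in $\Pi_\circ$.}
\end{equation}
Otherwise, by~\ref{S2}, some vertex of~$P$ is outside~$\Pi_\circ$. Let~$u$
and~$v$ be the nearest vertices of~$\Pi_\circ$ before and after it on~$P$.
Both have a neighbour outside~$\Pi_\circ$, so by~\ref{S1} both lie over~$K$.
Hence $\psi(u)$ and $\psi(v)$ are equal or adjacent, although~$u$ and~$v$ are
not consecutive on~$P$. This contradiction proves~\eqref{eq:convex}, and
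\ref{it:path} for~$\Sigma$ follows from~\ref{it:path} for~$\Pi$.

A subgraph~$J$ as in~\ref{it:cycle} has at least three vertices with distinct
projections, so one of them, say~$w$, is not over~$K$. The standard
copy~$\Pi_\circ$ containing~$w$ contains all edges at~$w$. If~$J$ is complete,
then $J\subseteq\Pi_\circ$ by~\ref{S2}. If~$J$ is a faithful cycle, we reach
the same conclusion by applying~\eqref{eq:convex} to the path $J-w$. Now we
use~\ref{it:cycle} for~$\Pi$.

Finally, two subgraphs distinguished in the same standard copy
satisfy~\ref{it:meet} by assumption, and different standard copies meet only
over~$K$.
\end{proof}

\begin{prop}\label{prop:structure}
Every constructible picture $(H,\ccH)$ has
properties~\ref{it:clique}--\ref{it:clean} of Proposition~\ref{prop:step}.
\end{prop}

\begin{proof}
Since $\ccH\ne\vn$ and $\omega(F)\ge2$, property~\ref{it:clique} follows from
Lemma~\ref{lem:faithful}\ref{it:cycle}.

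For~\ref{it:odd}, let $C\subseteq H$ be an odd cycle of length less than
$\og(G)+2$. By parity, its projection is a shortest odd closed walk in~$G$.
Such a walk is an induced cycle, because a repeated vertex or a chord would
yield a shorter one. So~$C$ is faithful, and by
Lemma~\ref{lem:faithful}\ref{it:cycle} its length is at least~$\og(F)$.

For~\ref{it:ind}, let $\Fs\in\ccH$ project onto $F'\in\ccG$, and let
$P\not\subseteq\Fs$ be a path of length $\ell\le n+1$ joining distinct
vertices $u,v$ of~$\Fs$. By Lemma~\ref{lem:faithful}\ref{it:path} the path~$P$
is not faithful, so its projection can be shortened. Thus the distinct
vertices $\psi(u)$ and $\psi(v)$ are joined in~$G$ by a path~$Q$ of length at
most $\ell-1\le n$. Either $Q\subseteq F'$, or the $n$-inducedness of~$F'$
provides an even shorter path in~$F'$. In both cases
\[
\dist_{\Fs}(u,v)=\dist_{F'}\bigl(\psi(u),\psi(v)\bigr)<\ell\,.
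\]

For~\ref{it:clean}, recall that~$\psi$ is injective on each member of~$\ccH$.
So by Lemma~\ref{lem:faithful}\ref{it:meet} two distinct members share at most
two vertices, and if they share two, then these project onto an edge of~$G$.
As both members project onto induced subgraphs, the two vertices are adjacent
in both.
\end{proof}

\section{Projecting colour patterns}\label{sec:patterns}

\subsection{The canonical partite lemma}
We begin with an induced canonical theorem for bipartite graphs.

\begin{lemma}\label{lem:partite}
For every bipartite graph~$B$ with classes $X$, $Y$ there is a bipartite
graph~$W$ with classes $X'$, $Y'$ such that the following holds. For every
colouring of~$E(W)$ there are a set $R\subseteq\{X,Y\}$ and an embedding
of~$B$ as an induced subgraph of~$W$, sending~$X$ into~$X'$ and~$Y$ into~$Y'$,
under which two edges of~$B$ receive the same colour if and only if they have
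the same end in each class belonging to~$R$.
\end{lemma}

\begin{proof}
If~$B$ has no edges, take $W=B$. Otherwise write $Y=\{y_1,\dots,y_d\}$ and
let~$N$ be given by Theorem~\ref{thm:ER} for $k=2d$ and $m=d\,|V(B)|$.
Let~$X'$ and~$Y'$ be two disjoint copies of the set of $d$-element subsets
of~$[N]$. Join $\{s_1<\dots<s_d\}\in X'$ to $\{t_1<\dots<t_d\}\in Y'$ if
\[
s_1<t_1<s_2<t_2<\dots<s_d<t_d\,.
\]
The edges of the resulting graph~$W$ correspond bijectively to the
$2d$-element subsets of~$[N]$. So for a given colouring of~$E(W)$
Theorem~\ref{thm:ER} provides sets $M\subseteq[N]$ and $I\subseteq[2d]$.

Split~$M$ into consecutive blocks $M_1<\dots<M_d$ of size~$|V(B)|$. For each
$i\in[d]$ choose a bijection $\sigma_i\colon V(B)\to M_i$ which lists, in
increasing order, first the neighbours of~$y_i$, then~$y_i$, then the rest
of~$X$, and finally the rest of~$Y$. Send every vertex~$v$ of~$B$ to the set
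$\{\sigma_1(v),\dots,\sigma_d(v)\}$ in the appropriate class of~$W$.

The images of $x\in X$ and $y_j$ are adjacent if and only if
$\sigma_i(x)<\sigma_i(y_j)$ for all $i\in[d]$. For $i\ne j$ this inequality
always holds, and for $i=j$ it says that $xy_j\in E(B)$. So we have
embedded~$B$ as an induced subgraph. The $2d$-element sets representing two
edges $xy$ and $x'y'$ agree in any given odd position if and only if $x=x'$,
and in any given even position if and only if $y=y'$. It therefore suffices to
put~$X$ into~$R$ if~$I$ contains an odd number, and~$Y$ if~$I$ contains an
even number.
\end{proof}

\subsection{The partite construction}\label{sec:lift}
By a colouring of a picture we mean a colouring of its edges. We shall arrange
three properties. The first describes the colours over a single edge of~$G$,
and the other two compare the colours over different edges.

\begin{dfn}
A colouring of a picture is \emph{rooted at $e\in E(G)$} if there is a set
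$R_e\subseteq e$, the \emph{root}, such that two edges over~$e$ have the same
colour if and only if they have the same ends over~$R_e$.

A \emph{rooted colouring} is one that is rooted at every edge of~$G$, together
with a fixed choice of the roots. It partitions~$E(G)$ into the sets
\[
E_K=\{e\in E(G)\colon R_e=K\}\,,\qquad K\in\cK\,.
\]
We call a rooted colouring
\begin{enumerate}[label=\rmlabel]
\item \emph{coherent at~$K$} if there is an equivalence relation~$\equiv_K$
on~$E_K$ such that, for all $e,f\in E_K$, an edge over~$e$ and an edge
over~$f$ with the same ends over~$K$ have the same colour if and only if
$e\equiv_K f$;
\item \emph{separated at~$K$} if, for all $e\in E_K$ and $f\in E(G)$ with
$R_f\not\subseteq K$, no colour occurs both over~$e$ and over~$f$.
\end{enumerate}
\end{dfn}

All these properties pass from an amalgam to its standard copies, with the
same roots. Moreover, coherence is automatic unless $|K|=1$. For if~$K$ is an
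edge, then $E_K\subseteq\{K\}$. If $K=\vn$, then at most one colour occurs
over each $e\in E_K$, and we declare distinct $e,f\in E_K$ equivalent when the
same colour occurs over both.

Each of the three properties can be achieved by a single amalgamation.

\begin{lemma}\label{lem:three}
Let~$\Pi$ be a picture.
\begin{enumerate}[label=\alabel]
\item\label{it:root} For each $e\in E(G)$ there is an amalgam of~$\Pi$
over~$e$ every colouring of which is rooted at~$e$ on some standard copy.
\item\label{it:coh} For each $x\in V(G)$ there is an amalgam of~$\Pi$
over~$\{x\}$ every rooted colouring of which is coherent at~$\{x\}$ on some
standard copy.
\item\label{it:sep} For each $K\in\cK$ there is an amalgam of~$\Pi$ over~$K$
every rooted colouring of which is separated at~$K$ on some standard copy.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:root} Let~$W$ be given by Lemma~\ref{lem:partite} for the bipartite
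graph~$\Pi^e$, and amalgamate along all induced embeddings of~$\Pi^e$ into~$W$
that respect the classes. A colouring of the amalgam defines a colouring
of~$W$, where edges not used by any embedding are coloured arbitrarily. The
embedding provided by Lemma~\ref{lem:partite} gives the required standard
copy.

\smallskip
\ref{it:coh} Let~$q$ be the number of vertices of~$\Pi$ over~$x$. We may
assume $q\ge1$, since otherwise coherence at~$\{x\}$ is vacuous. Let~$r$ be
the number of binary relations on~$E(G)$, let~$W$ be an edgeless graph with
$rq$ vertices, and amalgamate along all injections of~$\Pi^{\{x\}}$ into~$W$.

Consider a rooted colouring of the amalgam. For $w\in V(W)$ and
$e\in E_{\{x\}}$, all edges at~$w$ over~$e$ have the same colour. Hence we
obtain an equivalence relation~$\equiv_w$ on~$E_{\{x\}}$ by writing
$e\equiv_w f$ if $e=f$ or if some colour occurs at~$w$ both over~$e$ and
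over~$f$. By the pigeonhole principle, some~$q$ vertices of~$W$ define the
same relation. On a standard copy having these as its vertices over~$x$, this
relation witnesses coherence at~$\{x\}$.

\smallskip
\ref{it:sep} Take $W=\Pi^K$ and amalgamate along the identity map, listed
$|E(\Pi)|\,|E(G)|+1$ times. Consider a rooted colouring of the amalgam.
Corresponding edges over some $e\in E_K$ in different standard copies have the
same ends over~$K$, and hence the same colour. So the set~$\Gamma$ of colours
occurring over members of~$E_K$ is the same in all standard copies, and
$|\Gamma|\le|E(\Pi)|$.

If $R_f\not\subseteq K$, then by~\ref{S1} edges over~$f$ in different standard
copies have different ends over $R_f\sm K$, and hence different colours. Thus,
for each such~$f$, a colour from~$\Gamma$ occurs over~$f$ in at most~$|\Gamma|$
standard copies. Altogether this rules out at most $|E(\Pi)|\,|E(G)|$ standard
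copies, and on any other one the colouring is separated at~$K$.
\end{proof}

\begin{prop}\label{prop:lift}
There is a constructible picture $(H,\ccH)$ with the following property. For
every colouring~$\phi$ of~$H$ there is a colouring $\chi\colon E(G)\to\NN$
such that each $F'\in\ccG$ is the projection of some $\Fs\in\ccH$ satisfying
\[
\phi(a)=\phi(b)\quad\Longleftrightarrow\quad
\chi\bigl(\psi(a)\bigr)=\chi\bigl(\psi(b)\bigr)
\qquad\text{for all }a,b\in E(\Fs)\,.
\]
\end{prop}

\begin{proof}
Beginning with picture zero, we apply Lemma~\ref{lem:three} repeatedly, always
to the most recent picture: first part~\ref{it:sep} for each $K\in\cK$, then
part~\ref{it:coh} for each $x\in V(G)$, and finally part~\ref{it:root} for
each $e\in E(G)$. Let $(H,\ccH)$ be the last picture.

Given~$\phi$, we go through these amalgamations in reverse order, each time
restricting~$\phi$ to the standard copy provided by the lemma. After the steps
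of type~\ref{it:root} the colouring is rooted, so the other two parts of the
lemma become applicable. We end with a copy of picture zero, whose
distinguished subgraphs belong to~$\ccH$, on which~$\phi$ is rooted and is
both coherent and separated at every $K\in\cK$. Since the sets~$E_K$
partition~$E(G)$, the union of the relations~$\equiv_K$ is an equivalence
relation on~$E(G)$. Let~$\chi$ be a colouring with this pattern.

For $F'\in\ccG$, let~$\Fs$ be the distinguished subgraph over~$F'$ in our copy
of picture zero. Consider edges $a,b\in E(\Fs)$ lying over~$e$ and~$f$,
respectively.

Suppose first that $R_e=R_f=K$. Then $K\subseteq e\cap f$ and, as~$\psi$ is
injective on~$\Fs$, the edges~$a$ and~$b$ have the same ends over~$K$. By
coherence, $\phi(a)=\phi(b)$ is equivalent to $e\equiv_K f$, that is, to
$\chi(e)=\chi(f)$.

If $R_e\ne R_f$, then $\chi(e)\ne\chi(f)$. By symmetry we may assume
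$R_f\not\subseteq R_e$, and separation at~$R_e$ yields $\phi(a)\ne\phi(b)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $(H,\ccH)$ be given by Proposition~\ref{prop:lift}. By
Proposition~\ref{prop:structure} it satisfies~\ref{it:clique}--\ref{it:clean}.
For a colouring~$\phi$ of~$H$, take the associated colouring~$\chi$ of~$G$.
Since $\ccG\clra(F)$, the colouring~$\chi$ is canonical on some $F'\in\ccG$.
The corresponding copy $\Fs\in\ccH$ is mapped onto~$F'$ by an isomorphism that
preserves both the order and the pattern. So~$\phi$ is canonical on~$\Fs$,
which proves~\ref{it:ramsey}.
\end{proof}

\section{Concluding remarks}

\subsection{Systems consisting of all copies}
It is asked in~\cite[\S1.2]{ABRRSS} when the system in
Theorem~\ref{thm:simple} can comprise all copies of~$F$ in~$H$. A familiar
feature of partite constructions gives a sufficient condition. Suppose
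that~$F$ is not bipartite and that $F-S$ is connected whenever~$F[S]$ is
bipartite. Then, in the system constructed above, every subgraph of~$H$
isomorphic to~$F$ belongs to~$\ccH$.

To see this, let~$J$ be such a subgraph of an amalgam over~$K$, and let~$S$ be
the set of its vertices over~$K$. Since~$J[S]$ is bipartite, $J-S$ is
non-empty and connected, so by~\ref{S1} it lies in one standard copy. Every
$s\in S$ has a neighbour in $J-S$, because $J-(S\sm\{s\})$ is connected as
well. By~\ref{S1} and~\ref{S2}, all of~$J$ lies in that standard copy.
Iterating, we find~$J$ in a copy of picture zero, where it must be one of the
distinguished subgraphs.

The condition holds for all cliques with at least three vertices. It also
holds for almost all graphs on~$k$ vertices as $k\to\infty$, since in almost
all of them any two vertices have at least $k/5$ common neighbours, while
induced bipartite subgraphs have only $O(\log k)$ vertices.

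\subsection{Girth}
The graphs~$W$ built in Lemma~\ref{lem:partite} contain many four-cycles, and
our argument does not settle whether the girth of~$F$ can be preserved, a
problem raised in~\cite[\S7.1]{ABRRSS}. However, \S\ref{sec:lift} uses only
the statement of that lemma, so any sparser canonical partite lemma could take
its place.

\begin{thebibliography}{99}

\bibitem{AH} F.~G. Abramson and L.~A. Harrington, \emph{Models without
indiscernibles}, J. Symbolic Logic \textbf{43} (1978), 572--600.

\bibitem{ABRRSS} M. Az\'ocar Carvajal, A. Basu, Chr. Reiher, V. R\"odl,
G. Santos, and M. Schacht, \emph{Canonical Ramsey theorem for graphs with
clean intersections} (2026), arXiv:2606.16955.

\bibitem{BMRRSS} A. Basu, E. Mulrenin, Chr. Reiher, V. R\"odl, M. Sales, and
M. Schacht, \emph{Ramsey sets which are not canonically Ramsey} (2026),
arXiv:2611.41764.

\bibitem{DR} D. Dellamonica Jr. and V. R\"odl, \emph{Distance preserving
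Ramsey graphs}, Combin. Probab. Comput. \textbf{21} (2012), 554--581.

\bibitem{Deu} W. Deuber, \emph{Generalizations of Ramsey's theorem}, Infinite
and finite sets (Keszthely, 1973), Colloq. Math. Soc. J\'anos Bolyai, vol.~10,
North-Holland, 1975, 323--332.

\bibitem{DM} B. Dushnik and E.~W. Miller, \emph{Partially ordered sets}, Amer.
J. Math. \textbf{63} (1941), 600--610.

\bibitem{EHP} P. Erd\H os, A. Hajnal, and L. P\'osa, \emph{Strong embeddings
of graphs into colored graphs}, Infinite and finite sets (Keszthely, 1973),
Colloq. Math. Soc. J\'anos Bolyai, vol.~10, North-Holland, 1975, 585--595.

\bibitem{ER} P. Erd\H os and R. Rado, \emph{A combinatorial theorem}, J. London
Math. Soc. \textbf{25} (1950), 249--255.

\bibitem{Fo} J. Folkman, \emph{Graphs with monochromatic complete subgraphs in
every edge coloring}, SIAM J. Appl. Math. \textbf{18} (1970), 19--24.

\bibitem{HJ} A.~W. Hales and R.~I. Jewett, \emph{Regularity and positional
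games}, Trans. Amer. Math. Soc. \textbf{106} (1963), 222--229.

\bibitem{KS} N. Kam\v cev and M. Schacht, \emph{Canonical colourings in random
graphs}, J. London Math. Soc. (2025).

\bibitem{NR76} J. Ne\v set\v ril and V. R\"odl, \emph{The Ramsey property for
graphs with forbidden complete subgraphs}, J. Combin. Theory Ser. B
\textbf{20} (1976), 243--249.

\bibitem{NR77} J. Ne\v set\v ril and V. R\"odl, \emph{Partitions of finite
relational and set systems}, J. Combin. Theory Ser. A \textbf{22} (1977),
289--312.

\bibitem{NR78} J. Ne\v set\v ril and V. R\"odl, \emph{Selective graphs and
hypergraphs}, Ann. Discrete Math. \textbf{3} (1978), 181--189.

\bibitem{NRdim} J. Ne\v set\v ril and V. R\"odl, \emph{A simple proof of the
Galvin--Ramsey property of the class of all finite graphs and a dimension of a
graph}, Discrete Math. \textbf{23} (1978), 49--55.

\bibitem{NR79} J. Ne\v set\v ril and V. R\"odl, \emph{On Ramsey graphs without
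cycles of short odd lengths}, Comment. Math. Univ. Carolin. \textbf{20}
(1979), 565--582.

\bibitem{NR81} J. Ne\v set\v ril and V. R\"odl, \emph{Simple proof of the
existence of restricted Ramsey graphs by means of a partite construction},
Combinatorica \textbf{1} (1981), 199--202.

\bibitem{RR} Chr. Reiher and V. R\"odl, \emph{The girth Ramsey theorem} (2023),
arXiv:2308.15589.

\bibitem{R73} V. R\"odl, \emph{The dimension of a graph and generalized Ramsey
theorems}, Master's thesis, Charles University, Prague, 1973.

\bibitem{Sh} S. Shelah, \emph{Finite canonization}, Comment. Math. Univ.
Carolin. \textbf{37} (1996), 445--456.

\end{thebibliography}

\end{document}
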